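\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claimm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbf{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Urysohn sphere is oscillation stable beyond compact ranges.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metric spaces $M$ for which every uniformly continuous map from the Urysohn sphere $\s$ to $M$ is almost constant on an isometric copy of $\s$. A Banach space has this property if and only if the closed convex hull of the summing basis of $c_0$ does not embed uniformly into it. All reflexive spaces have the property, and the James space does not. We deduce an extension of the theorem of Nguyen Van Th\'e and Sauer from finite to arbitrary partitions of $\s$.
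\end{abstract}

\maketitle

\section{Introduction.}

This article is about the role of finiteness in the oscillation stability theorem for the Urysohn sphere. The Urysohn sphere $\s$ is the complete separable metric space of diameter $1$ characterized by two properties: it contains every separable metric space of diameter at most $1$, and isometries between its finite subsets extend to surjective isometries. A \emph{copy} of $\s$ is a subset of $\s$ isometric to $\s$. For $\Gamma\subset\s$, put
\[(\Gamma)_\eps=\{p\in\s:\exists q\in\Gamma\ \ d(p,q)\le\eps\}.\]
The following theorem was proved through a reduction due to Lopez-Abad and Nguyen Van Th\'e \cite{LN}.

\begin{thm*}[Nguyen Van Th\'e-Sauer \cite{NS}]
If $\gamma$ is a finite partition of $\s$ and $\eps>0$, then $(\Gamma)_\eps$ contains a copy of $\s$ for some $\Gamma\in\gamma$.
\end{thm*}

Call a metric space $M$ \emph{admissible} when, for every uniformly continuous $f:\s\to M$ and every $\eps>0$, some copy of $\s$ has an image of diameter at most $\eps$. The theorem says exactly that compact metric spaces are admissible. Sauer \cite{Sa} extended it to all bounded uncountable Urysohn spaces. Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y gave a short proof \cite{BRHK2}, and announced in \cite{BRHK1} a version for maps defined on $\s^r$, namely the existence of compact big Ramsey degrees.

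All these results assume that the range of the map is totally bounded, so that finitely many colors suffice. Some assumption on the range is needed, since $\s$ is not admissible. Neither is $c_0$, into which $\s$ embeds by a theorem of Aharoni \cite{Ah}. However, nonlinear Banach space theory suggests that compactness is far from necessary. Recall that a \emph{uniform embedding} is a uniformly continuous injection with uniformly continuous inverse.

\begin{thm*}[Kalton \cite{Ka}]
The space $c_0$ does not embed uniformly into any reflexive Banach space.
\end{thm*}

The same holds for $\s$, which contains $c_0$ with its metric truncated at $1$. So a uniformly continuous map from $\s$ to a reflexive space must nearly identify some distant points. Must it nearly identify all the points of a copy of $\s$? We show that it must, and we find all admissible spaces. There is a single obstruction, the closed convex hull of the summing basis of $c_0$:
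\[\Sigma=\{a\in c_0:1=a(0)\ge a(1)\ge a(2)\ge\cdots\}.\]

\begin{thm}\label{thm:banach}
A Banach space $X$ is admissible if and only if $\Sigma$ does not embed uniformly into $X$.
\end{thm}

For a general metric space $M$, the answer involves the power $M^\N$, with the metric $\sum_j2^{-j}\min(1,d(x_j,y_j))$. Admissibility also has a formulation with no $\eps$, valid in every arity.

\begin{thm}\label{thm:metric}
For a metric space $M$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $M$ is admissible.
\item For every $r\ge1$ and every uniformly continuous $f:\s^r\to M$, there is a copy $\widetilde\s$ of $\s$ such that $f(\widetilde\s^r)$ is totally bounded.
\item $\Sigma$ does not embed uniformly into $M^\N$.
\end{enumerate}
\end{thm}

Combined with Kalton's interlacing argument, this allows us to replace compactness by weak compactness.

\begin{thm}\label{thm:weak}
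Every weakly compact subset of a Banach space is admissible for the norm metric, and so is every reflexive Banach space. The James space $J$, which has codimension one in its bidual, is not admissible.
\end{thm}

The space $L_1$ is admissible as well, because it embeds uniformly into a Hilbert space. Applied to subsets of $c_0(\gamma)$, Theorem \ref{thm:weak} gives a statement about partitions with any number of parts. The theorem of \cite{NS} is the case of finite $\gamma$, in which the second alternative cannot occur.

\begin{thm}\label{thm:partition}
Let $\gamma$ be an arbitrary partition of $\s$ and let $\eps>0$. Then either $(\Gamma)_\eps$ contains a copy of $\s$ for some $\Gamma\in\gamma$, or there are distinct $\Gamma_0,\Gamma_1,\ldots\in\gamma$ such that $(\Gamma_0)_\eps\cap\dots\cap(\Gamma_n)_\eps\neq\emptyset$ for every $n$.
\end{thm}

Our last result describes the maps that cannot be made almost constant. Fix a dense sequence $(q_n)_{n\ge1}$ in $\s$ and define a $1$-Lipschitz map $\pi:\s\to\Sigma$ by
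\[\pi(p)(n)=\min\big(1,d(p,q_1),\dots,d(p,q_n)\big).\]
No copy of $\s$ has a small image under $\pi$. Unless $M^\N$ contains $\s$ itself, every map into $M$ reduces to this example.

\begin{thm}\label{thm:canonical}
For a metric space $M$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item For every uniformly continuous $f:\s\to M$ and every $\eps>0$, there are an isometric embedding $e:\s\to\s$ and a uniformly continuous $g:\Sigma\to M$ such that $d(f(e(p)),g(\pi(p)))\le\eps$ for all $p\in\s$.
\item $\s$ does not embed uniformly into $M^\N$.
\end{enumerate}
If $M$ is a Banach space, they hold if and only if $\s$ (equivalently, $c_0$) does not embed uniformly into $M$.
\end{thm}

For example, (i) holds for $J$. Otherwise $c_0$ would embed coarsely into $\ell_2(J)$ by a theorem of Rosendal \cite{Ro}, whereas Kalton \cite{Ka} proved that $c_0$ does not embed coarsely into a space whose iterated duals are all separable.

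Section \ref{section:history} recalls the earlier methods on which we rely. Section \ref{section:notations} states three main lemmas and derives the theorems from them. The lemmas are proved in section \ref{section:proofs}. Section \ref{section:appendix} shows that several natural strengthenings are false.

\section{Dual Ramsey theory and interlacing.}\label{section:history}

Let $\N=\{0,1,\dots\}$. A surjection from $\N$ onto $\N$, or onto $\{0,\dots,N-1\}$, is \emph{rigid} when its values make their first appearances in increasing order. Write $R_n$ for the monoid of rigid surjections $\N\to\N$ that fix every $i<n$. Write $R_n^N$ for the set of rigid surjections $\N\to\{0,\dots,N-1\}$ that fix every $i<n$, with the topology of pointwise convergence. The only Ramsey theorem we use is the dual Ramsey theorem over an alphabet of $n$ letters.

\begin{thm*}[Carlson-Simpson \cite{CS}]
Let $0\le n<N$. For every Borel map $\chi$ from $R_n^N$ to a finite set, there is $\sigma\in R_n$ such that $\chi(\tau\circ\sigma)$ does not depend on $\tau\in R_n^N$.
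\end{thm*}

Hubi\v{c}ka \cite{Hu} introduced the use of the Carlson-Simpson theorem for big Ramsey degrees. In \cite{BRHK2} it is applied to $\s$ by coding points as sequences of reals, on which rigid surjections act by composition. Subsection \ref{subsection:coding} is a variant of that coding. Since our ranges are not compact, we cannot color a point $p$ by an approximate value of $f(p)$. We color pairs by an approximate value of $d(f(p),f(p'))$, and then study the resulting pseudometric.

The space $\Sigma$ is a continuous version of the interlacing graphs of Kalton \cite{Ka}. The iterated limit argument in the proof of Theorem \ref{thm:weak} is his, and so is the use of the James space as a counterexample to concentration on these graphs. The separating maps defined below are analogs, for bounded sets, of the uncollapsed maps of Rosendal \cite{Ro}, who observed that those yield uniform embeddings into countable powers. The main additional work in Theorem \ref{thm:banach} is to replace $X^\N$ by $X$, although $X$ need not contain $X\oplus X$.

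\section{Notations and definitions.}\label{section:notations}

\subsection{Sequences.}

Sets of bounded sequences carry the supremum norm, and finite products carry the maximum metric. A map is \emph{pointwise continuous} when it is continuous for the topology of pointwise convergence on its domain. The modulus of continuity of a map $F$ is $\omega(t)=\sup\{d(F(x),F(y)):d(x,y)\le t\}$. Put
\[C=c_0\cap[0,1]^\N,\qquad D=\{x\in[0,1]^\N:x(0)=1,\ \inf x=0\}.\]
For $x\in D$, define $x^*\in\Sigma$ by $x^*(n)=\min_{i\le n}x(i)$. For $p\in\s$, define $\delta(p)\in D$ by $\delta(p)(n)=d(p,q_n)$ for $n\ge1$. Thus $\pi(p)=\delta(p)^*$. For $I=[u,v]\subset[0,1]$ with $u<v$, let $T_I:\R\to[0,1]$ be equal to $0$ on $(-\infty,u]$, equal to $1$ on $[v,\infty)$, and affine on $I$.

\begin{lemma}\label{lem:pi}
\begin{enumerate}[(a)]
\item Every copy of $\s$ contains points $p_1,p_2,\dots$ such that the elements $T_{[1/8,1/4]}\circ\pi(p_j)$ of $\Sigma$ are at mutual distance $1$.
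\item For every $k\ge1$ there are $p,p'\in\s$ with $d(p,p')=1$ and $\|\pi(p)-\pi(p')\|\le1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The copy contains an infinite set of points at mutual distance $1$, and each $q_i$ is within $1/4$ of at most one of them. So we can choose points $p_j$ of this set and integers $0=n_0<n_1<\cdots$ with $\pi(p_j)(n_{j-1})\ge1/4$ and $\pi(p_j)(n_j)\le1/8$. For $j<l$, the sequences attached to $p_j$ and $p_l$ take the values $0$ and $1$ at $n_j$.

(b) For $t=1,1-1/k,\dots,1/k$ in turn, we find $p,p'$ at distance $1$ and $n\in\N$ such that $\pi(p)(n)=\pi(p')(n)=t$ and $|\pi(p)-\pi(p')|\le1/k$ on $[0,n]$. The last pair is as required. For $t=1$ take $n=0$. To pass from $t$ to $t'=t-1/k>0$, choose $n'>n$ with $\pi(p)(n'),\pi(p')(n')\le t'$. Replace $p,p'$ by two points at distance $1$ whose distances to $q_i$ are $\max(d(p,q_i),t')$ and $\max(d(p',q_i),t')$ for $1\le i\le n'$. Taking a maximum with $t'$ does not increase differences or decrease sums. Hence these distances satisfy the triangle inequalities, and the new points exist in $\s$. Together with $n'$, they have the required properties.
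\end{proof}

\subsection{Separating maps.}

Two elements of $C$ are at distance $1$ exactly when, at some index, one of them is $0$ and the other is $1$.

\begin{defn}
A map $g$ from $\Sigma$ or $C$ to a metric space is \emph{separating} when it is uniformly continuous and $\inf\{d(g(a),g(b)):\|a-b\|=1\}>0$.
\end{defn}

Uniform embeddings are separating. There is an easy partial converse.

\begin{lemma}\label{lem:power}
\begin{enumerate}[(a)]
\item If there is a separating map $g:\Sigma\to M$, then $\Sigma$ embeds uniformly into $M^\N$.
\item If there is a separating map $g:C\to M$, then for every $m\ge3$ there is a uniformly continuous $f_m:\s\to M$ such that
\[\inf\{d(f_m(p),f_m(p')):d(p,p')\ge3/m\}>0.\]
In particular, $\s$ embeds uniformly into $M^\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the maps $a\mapsto g(T_I\circ a)$, where $I=[j/m,(j+1)/m]$ and $0\le j<m$. If $\|a-b\|\ge2/m$, then $\|T_I\circ a-T_I\circ b\|=1$ for one of these $m$ intervals.

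(b) Put $f_m=g\circ\beta$, where $\beta:\s\to C$ is the Lipschitz map
\[\beta(p)(n)=\min\big(1-T_{[1/m,2/m]}(d(p,q_{n+1})),\ m\,\pi(p)(n)\big).\]
If $d(p,p')\ge3/m$ and $n$ is least with $d(p,q_{n+1})\le1/m$, then $\beta(p)(n)=1$ and $\beta(p')(n)=0$.
\end{proof}

Here are the three main lemmas.

\begin{lemma}\label{lem:stab}
Assume that there is no separating map $\Sigma\to M$. Let $f:\s^r\to M$ be uniformly continuous and let $\eps>0$. Then there is a copy $\widetilde\s$ of $\s$ such that $f(\widetilde\s^r)$ is totally bounded and, if $r=1$, has diameter at most $\eps$.
\end{lemma}

\begin{lemma}\label{lem:factor}
Assume that there is no separating map $C\to M$. Let $f_1,\dots,f_s:\s\to M$ be uniformly continuous and let $\eps>0$. Then there are an isometric embedding $e:\s\to\s$ and uniformly continuous $g_1,\dots,g_s:\Sigma\to M$ such that $d(f_l(e(p)),g_l(\pi(p)))\le\eps$ for all $p$ and $l$.
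\end{lemma}

\begin{lemma}\label{lem:embed}
Let $X$ be a Banach space.
\begin{enumerate}[(a)]
\item If there is a separating map $\Sigma\to X$, then $\Sigma$ embeds uniformly into $X$.
\item If there is a separating map $C\to X$, then $\s$ embeds uniformly into $X$.
\end{enumerate}
\end{lemma}

\subsection{From the lemmas to the theorems.}

\begin{proof}[Proof of Theorems \ref{thm:banach} and \ref{thm:metric}]
Let $(*)$ be the statement that there is no separating map $\Sigma\to M$. By Lemma \ref{lem:stab}, $(*)$ implies (i) and (ii). Suppose that $g:\Sigma\to M$ is separating, with infimum $c$. By Lemma \ref{lem:pi}(a), the image of every copy of $\s$ under $p\mapsto g(T_{[1/8,1/4]}\circ\pi(p))$ contains an infinite $c$-separated set. So (i) and (ii) are both equivalent to $(*)$. Theorem \ref{thm:banach} now follows from Lemma \ref{lem:embed}(a).

By Lemma \ref{lem:power}(a), (iii) implies $(*)$. Conversely, if $M$ is admissible then so is $M^\N$, as one sees by treating finitely many coordinates one after the other. So $M^\N$ satisfies $(*)$, and (iii) follows.
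\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $M$ be weakly compact and let $g:\Sigma\to M$ be uniformly continuous, with modulus $\omega$. Following \cite{Ka}, we show that $g$ is not separating. For $\bar n=(n_1<\dots<n_k)$, put $a_{\bar n}=\frac1k\sum_j\mathbf 1_{[0,n_j]}\in\Sigma$. Take all limits along a fixed nonprincipal ultrafilter. Let $\xi=\lim_{n_1}\cdots\lim_{n_k}g(a_{\bar n})$ in the weak topology, and let $\xi_{\bar n}=g(a_{\bar n})-\xi$. Choose functionals $\xi^*_{\bar n}$ of norm at most $1$ with $\langle\xi^*_{\bar n},\xi_{\bar n}\rangle=\|\xi_{\bar n}\|$. Then
\[\lim_{n_1}\lim_{m_1}\cdots\lim_{n_k}\lim_{m_k}\langle\xi^*_{\bar n},\xi_{\bar m}\rangle=0,\]
because each limit acts on only one of the two entries and can be moved inside, as a weak$^*$ or a weak limit. If $n_1<m_1<\dots<n_k<m_k$, then $\|a_{\bar n}-a_{\bar m}\|=1/k$, so $\|\xi_{\bar n}\|\le\langle\xi^*_{\bar n},\xi_{\bar m}\rangle+\omega(1/k)$. Hence $\lim_{n_1}\cdots\lim_{n_k}\|\xi_{\bar n}\|\le\omega(1/k)$. We can therefore choose $\bar n$, and then $\bar m$ with $m_1>n_k$, so that $\|\xi_{\bar n}\|$ and $\|\xi_{\bar m}\|$ are at most $\omega(1/k)+1/k$. Since $\|a_{\bar n}-a_{\bar m}\|=1$ and $k$ is arbitrary, $g$ is not separating. Thus $M$ is admissible.

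Uniformly continuous maps on the bounded convex set $\Sigma$ are bounded, so the same conclusion holds for reflexive spaces. Finally, $J$ consists of the $a\in c_0$ for which
\[\|a\|_J^2=\sup_{i_0<\dots<i_n}\sum_{j<n}(a(i_j)-a(i_{j+1}))^2\]
is finite. If $a,b\in\Sigma$, then $a-b$ has total variation at most $2$, so $\|a-b\|\le\|a-b\|_J\le2\|a-b\|^{1/2}$. The inclusion of $\Sigma$ in $J$ is thus a uniform embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Assume that the second alternative fails. Put $f(p)=(\max(0,\eps-d(p,\Gamma)))_{\Gamma\in\gamma}$, and let $M$ be the pointwise closure of $f(\s)$ in $[0,\eps]^\gamma$. If $\xi\in M$ is nonzero at $\Gamma_0,\dots,\Gamma_n$, then so is some $f(p)$, and $p$ belongs to every $(\Gamma_i)_\eps$. Hence all elements of $M$ have finite support. Being bounded and pointwise compact in $c_0(\gamma)$, the set $M$ is weakly compact. As $f$ is $1$-Lipschitz, some copy $\widetilde\s$ has an image of diameter less than $\eps$. Take $p\in\widetilde\s$ and the part $\Gamma$ containing $p$. Then $f(p)(\Gamma)=\eps$, so $f(p')(\Gamma)>0$ for all $p'\in\widetilde\s$. Hence $\widetilde\s\subset(\Gamma)_\eps$.
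\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Let $(**)$ be the statement that there is no separating map $C\to M$. It implies (i) by Lemma \ref{lem:factor}. If it fails, the map $f_3$ of Lemma \ref{lem:power}(b) keeps points at distance $1$ at least some $c>0$ apart. Then (i) fails for $f_3$ and $\eps=c/3$, by Lemma \ref{lem:pi}(b). So (i) is equivalent to $(**)$.

By Lemma \ref{lem:power}(b), (ii) implies $(**)$. Conversely, if $M$ satisfies $(**)$, then Lemma \ref{lem:factor}, applied to finitely many coordinates, shows that $M^\N$ satisfies (i), hence $(**)$. As $\s$ contains $C$ isometrically, (ii) follows. The last assertion follows from Lemma \ref{lem:embed}(b).
\end{proof}

\section{Proof of Lemmas \ref{lem:stab}, \ref{lem:factor} and \ref{lem:embed}.}\label{section:proofs}

Subsections \ref{subsection:coding} and \ref{subsection:types} contain the tools common to the three proofs, which are otherwise independent.

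\subsection{Coding points by sequences.}\label{subsection:coding}

The next lemma is essentially contained in \cite{BRHK2}.

\begin{lemma}\label{lem:Phi}
There is a pointwise continuous map $\Phi:D\to\s$ such that
\[\inf(x+y)\le d(\Phi(x),\Phi(y))\le\|x-y\|.\]
Moreover, $\Phi(x)=\Phi(y)$ if $x$ and $y$ agree up to and including an index where they vanish.
\end{lemma}

\begin{proof}
Put $\Delta_n(x,y)=\max\big(x(n)+y(n),\max_{i\le n}|x(i)-y(i)|\big)$ and $\Delta=\inf_n\Delta_n$. If $n\le m$, then $\Delta_n(x,z)\le\Delta_n(x,y)+\Delta_m(y,z)$. By symmetry, $\Delta$ satisfies the triangle inequality. Since $\Delta_n(x,y)\le2x(n)+\max_{i\le n}|x(i)-y(i)|$ and $\inf x=0$, we have $\Delta(x,y)\le\|x-y\|$, and $\Delta(x,y)\to0$ when $y\to x$ pointwise. So $\Delta$ is a separable pseudometric bounded by $1$. Let $\Phi$ be the quotient map followed by an isometric embedding into $\s$. The remaining assertions are clear from the definition of $\Delta$.
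\end{proof}

The \emph{steps} of a sequence $x$ are the distances between $x(i)$ and $x(i+1)$. Given positive integers $k_1\le k_2\le\cdots$, define $K:D\to D$ by letting $K(x)$ be the concatenation, over $m\ge1$, of the blocks
\[\big(\max(x(m),|1-i/k_m|)\big)_{0\le i<2k_m}.\]
The map $K$ is $1$-Lipschitz. Block $m$ starts at index $2(k_1+\dots+k_{m-1})$, and from there on all steps are at most $1/k_m$. At place $i$ of block $m$, the value of $K(x)^*$ is $\min\big(x^*(m-1),\max(x(m),1-i/k_m)\big)$. This is unchanged when $x$ is replaced by $x^*$, so
\begin{equation}\label{eq:star}
K(x)^*=K(x^*)^*.
\end{equation}
For every $w\in R_0$, the formula
\begin{equation}\label{eq:e}
e(p)=\Phi\big(K(\delta(p))\circ w\big)
\end{equation}
defines an isometric embedding of $\s$ into itself. Indeed, $x=K(\delta(p))$ and $y=K(\delta(p'))$ satisfy $\|x-y\|\le d(p,p')\le\inf(x+y)$, so do $x\circ w$ and $y\circ w$, and Lemma \ref{lem:Phi} applies.

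\subsection{Types.}\label{subsection:types}

Let $G_k=\{0,1/k,\dots,1\}$ and $D_k=D\cap G_k^\N$. \emph{Rounding} always means rounding down to $G_k$. It maps $D$ into $D_k$, and steps of size at most $1/k$ remain of size at most $1/k$.

We view $\x\in D^r$ as a sequence in $[0,1]^r$. The \emph{$n$-type} of $\x\in D_k^r$ is the finite word formed by $\x(0),\dots,\x(n-1)$, followed by the values $\x(i)$, $i\ge n$, each listed once in order of first appearance. For fixed $k,n,r$ there are finitely many $n$-types. Repeating a term of index at least $n$ does not change the $n$-type.

\begin{lemma}\label{lem:ramsey}
Let $\phi:D^r\to\R^s$ be bounded and pointwise continuous. Let $0\le n_1<n_2<\cdots$, and let $k_m\ge1$ and $\eps_m>0$ for $m\ge1$. There is $w\in R_0$ such that, for every $m$,
\[\|\phi(\x\circ w)-\phi(\y\circ w)\|\le\eps_m\]
whenever $\x,\y\in D_{k_m}^r$ have the same $n_m$-type.
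\end{lemma}

\begin{proof}
Fix $m$. Let $\ell$ be the $n_m$-type of an element of $D_{k_m}^r$, seen as a function on $\{0,\dots,N-1\}$, and put $E_\ell=\{\ell\circ\tau:\tau\in R_{n_m}^N\}$. This subset of $D_{k_m}^r$ contains all tuples of $n_m$-type $\ell$, and is stable under composition on the right by $R_{n_m}$.

Let $\psi:D^r\to\R^s$ be bounded and pointwise continuous. Cover its range by finitely many disjoint Borel sets of diameter at most $\eps_m$. The Carlson-Simpson theorem gives $\sigma\in R_{n_m}$ such that $\psi(E_\ell\circ\sigma)$ has diameter at most $\eps_m$. This remains true for $\sigma'\circ\sigma$ whenever $\sigma'\in R_{n_m}$. Treating the finitely many $\ell$ in turn, we obtain one $\sigma$ that works for all of them.

Starting from $w_0=\mathrm{id}$, we can thus choose $\sigma_m\in R_{n_m}$ and $w_m=\sigma_m\circ w_{m-1}$ so that all the sets $\phi(E_\ell\circ w_m)$ of stage $m$ have diameter at most $\eps_m$. The rigid surjection $\sigma_l\circ\dots\circ\sigma_{m+1}$ is not modified by later factors before the first appearance of the value $n_{l+1}$. So it converges pointwise, as $l\to\infty$, to some $\tau_m\in R_{n_{m+1}}$. Put $w=\tau_0$. Then $w=\tau_m\circ w_m$, and $E_\ell\circ w\subset E_\ell\circ w_m$ for every $\ell$ of stage $m$.
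\end{proof}

Below, $F$ will be a bounded, uniformly continuous and pointwise continuous map with modulus at most $\omega$, and $w$ will be given by Lemma \ref{lem:ramsey} for $\phi(\x,\y)=d(F(\x),F(\y))$. We then write
\[\rho(\x,\y)=d(F(\x\circ w),F(\y\circ w)).\]
This is a pseudometric, and $\rho(\x,\y)\le\omega(\|\x-\y\|)$.

\subsection{Proof of Lemma \ref{lem:stab}.}

We may assume that $\eps<1$ and, after truncation, that the metric of $M$ is bounded by $1$. Define $F:D^r\to M$ by $F(x_1,\dots,x_r)=f(\Phi(x_1),\dots,\Phi(x_r))$. Put $\eps_m=\eps/(10m)$ and choose $k_1\le k_2\le\cdots$ with $\omega(1/k_m)\le\eps_m$. Let $n_m$ be the first index of block $m$ of $K$. These data give $w$ and $\rho$, and $e$ is defined by \eqref{eq:e}.

Fix $m$, and write $k=k_m$, $n=n_m$. Call $\x\in D_k^r$ \emph{short} if it is eventually zero and its steps from index $n$ on are at most $1/k$.

\begin{claimm}\label{claim:short}
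If $\x,\y$ are short and have the same $n$-type, then $\rho(\x,\y)\le8\eps_m$.
\end{claimm}

\begin{proof}
For $\mathbf u,\mathbf v\in D_k^r$, write $\mathbf u\prec\mathbf v$ if, for some $i\ge n$, $\mathbf u$ vanishes on $[i,\infty)$ and $\mathbf v$ is constant on $[n,i]$. In that case the $n$-type of $(\mathbf u,\mathbf v)$ is determined by the $n$-types of $\mathbf u$ and $\mathbf v$. Indeed, from index $n$ on, one first sees the values of $\mathbf u$ paired with $\mathbf v(n)$, and then $0$ paired with the other values of $\mathbf v$.

Choose $L\ge1$ such that $\x$ and $\y$ vanish from index $n+L$ on. Let $\zeta:[0,1]\to[0,1]^r$ be the piecewise affine path with $\zeta(1-j/L)=\x(n+j)$ for $0\le j\le L$. For $a\in\Sigma$, define $a_L\in\Sigma$ by $a_L(Lj)=a(j)$ and affine interpolation. Its steps are at most $1/L$. Let $\lambda(a)$ consist of $\x(0),\dots,\x(n-1)$ followed by $\zeta\circ a_L$. Then $\lambda:\Sigma\to D^r$ is Lipschitz. Define $\lambda'(a)$ in the same way, with $a_L$ rounded to $G_L$. Then $\|\lambda(a)-\lambda'(a)\|\le1/k$. Also, $\lambda'(a)$ is obtained from $\x$ by repeating terms of index at least $n$, so it has the $n$-type of $\x$.

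By hypothesis, $a\mapsto F(\lambda(a)\circ w)$ is not separating. So there are $a,b\in\Sigma$ and $j$ with $a(j)=0$, $b(j)=1$ and $\rho(\lambda(a),\lambda(b))\le\eps_m$. Then $\lambda'(a)\prec\lambda'(b)$ and $\rho(\lambda'(a),\lambda'(b))\le3\eps_m$.

Let $\z$ be obtained from $\x$ by repeating the term $\x(n)$ another $L$ times. Then $\x\prec\z$ and $\y\prec\z$. So $(\x,\z)$ and $(\y,\z)$ have the $n$-type of $(\lambda'(a),\lambda'(b))$, and both $\rho(\x,\z)$ and $\rho(\y,\z)$ are at most $4\eps_m$.
\end{proof}

Given $p_1,\dots,p_r\in\s$, round each $K(\delta(p_j))$ to $G_k$, and replace by $0$ all terms after its first zero. This gives a short tuple $\x$. By Lemma \ref{lem:Phi} and the rigidity of $w$, the second operation does not affect the value of $\Phi(\,\cdot\circ w)$. So $f(e(p_1),\dots,e(p_r))$ is within $\eps_m$ of $F(\x\circ w)$. By Claim \ref{claim:short}, $f(e(\s)^r)$ is covered by sets of diameter at most $10\eps_m=\eps/m$, one for each $n$-type of short tuples. As $m$ is arbitrary, it is totally bounded. If $r=m=1$, then $n=0$ and the only such type is $(1,1-1/k,\dots,0)$. So $\widetilde\s=e(\s)$ is as required. \qed

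\subsection{Proof of Lemma \ref{lem:factor}.}

Again assume that $\eps<1$ and that the metric of $M$ is bounded by $1$. Let $\omega$ be the maximum of the moduli of the maps $F_l=f_l\circ\Phi$. Choose $N$ with $\omega(1/N)\le\eps/10$, put $\eta=\eps/(10N)$, and choose a multiple $k$ of $N$ with $\omega(1/k)\le\eta$. Define $K$ with all $k_m$ equal to $k$. Apply Lemma \ref{lem:ramsey} to $\phi(x,y)=(d(F_l(x),F_l(y)))_{l\le s}$, with $n_1=0$ and $\eps_1=\eta$. Only the case $m=1$ of its conclusion is needed. Define $e$ by \eqref{eq:e}, and put
\[g_l(a)=F_l(K(a)^*\circ w).\]
Fix $l$, and let $\rho$ be the pseudometric associated with $F_l$. A \emph{walk} is an element of $D_k$ all of whose steps are at most $1/k$. The values of a walk first appear in the order $1,1-1/k,\dots,0$.

\begin{claimm}\label{claim:walk}
Let $u<v$ be in $G_k$, and let $z,z'$ be walks. Assume that whenever $z(i)\ne z'(i)$, both values are in $[u,v]$ and $z^*(i)<u$. Then $\rho(z,z')\le7\eta$.
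\end{claimm}

\begin{proof}
For $a\in C$, consider the sequence made of $1$ followed by the blocks
\[\Big(u\sup_{i\ge j}a(i),\ \ u,\ \ u+(v-u)a(j),\ \ u\Big),\qquad j\in\N.\]
Let $\lambda(a)$ be obtained by dividing each of its steps into $k$ equal steps. Then $\lambda:C\to D$ is $1$-Lipschitz.

Suppose that $a(j)=1$ and $b(j)=0$, and let the walks $x,y$ be the roundings of $\lambda(a),\lambda(b)$. Up to the end of block $j$ we have $x\ge u$. Inside that block, $x$ runs from $u$ to $v$ while $y$ stays at $u$. Hence $(x,y)$ takes all the values $(t,u)$, $t\in[u,v]\cap G_k$, before $x$ takes any value less than $u$.

Now consider the $0$-type of $(z,z')$. At the first index where $z$ equals $h\in G_k$, we have $z=z^*=h$, so the hypothesis forces $z'=h$. Thus the values $(h,h)$ all appear, in decreasing order. Every other value $(t,t')$ belongs to $[u,v]^2$. Call its \emph{level} the value $h<u$ of $z^*$ at its first appearance. In the $0$-type, the values of level $h$ come immediately after $(h,h)$.

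Start from the triple $(x,x,y)$. For each $h<u$ in $G_k$, insert just after the first index where $x=h$ the terms $(t,t',u)$, where $(t,t')$ runs in order through the values of level $h$. Call the result $(\hat z,\hat z',\hat y)$. Then $(\hat z,\hat z')$ has the $0$-type of $(z,z')$. Both $(\hat z,\hat y)$ and $(\hat z',\hat y)$ have the $0$-type of $(x,y)$, because the inserted values have already appeared. Therefore
\[\rho(z,z')\le\rho(\hat z,\hat y)+\rho(\hat z',\hat y)+\eta\le2\rho(x,y)+3\eta\le2\rho(\lambda(a),\lambda(b))+7\eta.\]
Since $a\mapsto F_l(\lambda(a)\circ w)$ is not separating, $\rho(\lambda(a),\lambda(b))$ can be made arbitrarily small.
\end{proof}

Let $p\in\s$, and let $z$ be the rounding of $x=K(\delta(p))$. For $0\le j\le N$ put
\[z_j=\min\big(z,\max(z^*+1/N,\ j/N)\big).\]
These are walks, and $z_j^*=z^*$ because $z^*\le z_j\le z$. If $z_j(i)\ne z_{j+1}(i)$, then $z^*(i)<j/N$ and both values are in $[j/N,(j+1)/N]$. So $\rho(z_j,z_{j+1})\le7\eta$ by Claim \ref{claim:walk}. As $z_N=z$ and $\|z_0-z^*\|\le1/N$, we get
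\[\rho(x,x^*)\le\rho(z,z^*)+2\eta\le7N\eta+\omega(1/N)+2\eta\le\eps.\]
By \eqref{eq:star}, the left-hand side is $d(f_l(e(p)),g_l(\pi(p)))$. \qed

\subsection{Proof of Lemma \ref{lem:embed}: the common part.}

We add up rescaled versions of the separating map. The terms may cancel on arbitrary pairs, but we arrange that they do not on certain pairs of very close points. Lemma \ref{lem:ramsey} then transfers this lower bound to all pairs in a suitable copy of $\Sigma$ or $\s$.

Let $g$ be the separating map. It is bounded, since its domain is bounded and convex. After scaling, $\|g(a)-g(b)\|\ge1$ when $\|a-b\|=1$, and $\|g\|\le B$ for some $B\ge1$. For $I=[u,v]$ with $0<u<v\le1$ and for $x\in D$, put
\begin{align*}
U_I(x)&=T_I\circ x^*, & h(I)&=v &&\text{in case (a)},\\
U_I(x)&=\min(T_I\circ x,\ 2x^*/u), & h(I)&=u/2 &&\text{in case (b)}.
\end{align*}
Then $U_I$ is a Lipschitz map from $D$ to the domain of $g$. It is pointwise continuous, because $U_I(x)(i)$ depends continuously on $x(0),\dots,x(i)$, and is at most $2x(n)/u$ for $i\ge n$.

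Call $(x,x')\in D^2$ an \emph{$I$-pair} if $\|x-x'\|\le v-u$ and there is $i$ with
\[x(i)=v,\qquad x'(i)=u,\qquad x^*(i)\ge h(I).\]
Then $U_I(x)(i)=1$ and $U_I(x')(i)=0$. If $w\in R_0$, then $(x\circ w,x'\circ w)$ is again an $I$-pair, as witnessed by the first index where $w$ equals $i$.

Enumerate as $J_1,J_2,\dots$ the nondegenerate closed subintervals of $(0,1]$ with dyadic endpoints, and let $\eta_j=(8B)^{-j}$. Choose recursively such an interval $I_j\subset J_j$, so short that the modulus of $\sum_{i<j}\eta_i\,g\circ U_{I_i}$ at the length of $I_j$ is at most $\eta_j/3$. Put
\[F=\sum_{j\ge1}\eta_j\,g\circ U_{I_j}:D\to X.\]
This map is bounded, uniformly continuous and pointwise continuous. Since $2B\sum_{i>j}\eta_i\le\eta_j/3$, we have $\|F(x)-F(x')\|\ge\eta_j/3$ for every $I_j$-pair. Hence, for each $m\ge1$, there are a finite set $\mathcal I_m$ of intervals $I_j$ and a number $c_m>0$ such that:
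\begin{itemize}
\item every subinterval of $[0,1]$ of length at least $4^{-m}$ contains a member of $\mathcal I_m$;
\item $\|F(x)-F(x')\|\ge c_m$ for every $I$-pair $(x,x')$ with $I\in\mathcal I_m$.
\end{itemize}

Let $\omega$ be the modulus of $F$. Choose integers $N_m\ge1$, numbers $\eps_m$, and increasing powers of two $k_m\ge4^m$ such that $G_{k_m}$ contains the endpoints of the members of $\mathcal I_m$ and
\[\omega(1/N_m)\le c_m/8,\qquad \eps_m=\frac{c_m}{100N_m},\qquad\omega(2/k_m)\le\eps_m.\]
Put $n_m=3(k_1+\dots+k_{m-1})$ in case (a), and $n_m=2(k_1+\dots+k_{m-1})$ in case (b). Lemma \ref{lem:ramsey} gives $w$ and $\rho$.

\begin{claimm}\label{claim:flat}
Let $x,y\in D_{k_m}$, $I=[u,v]\in\mathcal I_m$ and $n_m\le i<j$. Assume that $x(i)=v$, $x(j)=u$ and $x^*(i)\ge h(I)$, and that on $[i,j]$ the sequence $x$ is nonincreasing and $y$ is constant. Then $\rho(x,y)\ge c_m/3$.
\end{claimm}

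\begin{proof}
Let $x'$ be obtained from $x$ by repeating the term $x(i)$ another $j-i$ times, and $x''$ by doing this to $x(j)$ instead. The two operations turn $y$ into the same sequence $y'$. So $(x',y')$ and $(x'',y')$ have the $n_m$-type of $(x,y)$. The sequences $x',x''$ agree outside $[i,2j-i]$ and take values in $I$ on that interval. They form an $I$-pair, as witnessed by the index $j$. Therefore $c_m\le\rho(x',x'')\le2(\rho(x,y)+\eps_m)$.
\end{proof}

It remains to find a Lipschitz map $\kappa$ into $D$, defined on $\Sigma$ in case (a) and on $\s$ in case (b), with the following property: for each $\theta>0$, the $\rho$-distances between images of points at distance at least $\theta$ are bounded away from $0$. Then $F(\kappa(\cdot)\circ w)$ is a uniform embedding.

\subsection{Construction of $\kappa$ in case (b).}

Put $\delta'(p)(m)=\max(\delta(p)(m),2^{-m})$. Every tail of $(q_n)$ is dense, so $\delta'(p)\in D$. Let $\kappa(p)=K(\delta'(p))$.

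Suppose that $d(p,p')\ge3\cdot2^{-m}$. Let $l\ge m$ be least with $d(p,q_l)\le2^{-m}$. Then $d(p',q_l)\ge2^{1-m}$. In the first half of block $l$, the sequence $\kappa(p)$ descends through $G_{k_l}\cap[2^{-m},2^{1-m}]$ while $\kappa(p')$ is constant. All earlier terms of $\kappa(p)$ are at least $2^{-m}$, by the definition of $\delta'$ for the blocks before $m$, and by the minimality of $l$ for the others. Choose $I\in\mathcal I_m$ inside $[2^{-m},2^{1-m}]$. Then $h(I)\le2^{-m}$, so Claim \ref{claim:flat} applies to the roundings of $\kappa(p)$ and $\kappa(p')$ to $G_{k_m}$. Hence
\[\rho(\kappa(p),\kappa(p'))\ge c_m/3-2\eps_m\ge c_m/4.\]
This proves Lemma \ref{lem:embed}(b). \qed

\subsection{Construction of $\kappa$ in case (a).}

Let $(\nu_m)_{m\ge1}$ take every value in $\N$ infinitely often, and write $T=T_{[0,1]}$. For $a\in\Sigma$, $m\ge1$ and $t\in[0,3]$, put
\[\zeta_m(a,t)=\frac{a(m-1)}2+2^{-m}-2^{-m-1}\,T(t-a(\nu_m))-\frac{a(m-1)-a(m)}2\,T(t-2).\]
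This is nonincreasing and $1$-Lipschitz in $t$, with $\zeta_1(a,0)=1$ and $\zeta_m(a,3)=\zeta_{m+1}(a,0)$. Define $\kappa(a)\in\Sigma$ by
\[\kappa(a)(n_m+i)=\zeta_m(a,i/k_m),\qquad0\le i<3k_m.\]
The steps of $\kappa(a)$ from index $n_m$ on are at most $1/k_m$. Each term of $\kappa(a)$ is a Lipschitz function of finitely many terms of $a$, and $\frac12\|a-b\|\le\|\kappa(a)-\kappa(b)\|\le\|a-b\|$.

Let $(a_l)$ and $(b_l)$ be sequences in $\Sigma$ with $\rho(\kappa(a_l),\kappa(b_l))\to0$. We must show that $\|a_l-b_l\|\to0$.

\begin{claimm}\label{claim:pointwise}
The differences $a_l-b_l$, and hence the differences $\kappa(a_l)-\kappa(b_l)$, tend to $0$ pointwise.
\end{claimm}

\begin{proof}
Fix $n\in\N$ and $\theta>0$. Choose $m$ with $\nu_m=n$ and $2^{-m-1}(\theta-1/k_m)\ge4^{-m}$. Suppose that $b(n)-a(n)\ge\theta$. On the indices $n_m+i$ with $0\le i/k_m\le b(n)$, the sequence $\kappa(b)$ is constant, while $\kappa(a)$ decreases by at least $4^{-m}$ and so crosses some $I\in\mathcal I_m$. Its rounding to $G_{k_m}$ takes both endpoints of $I$ as values there. Claim \ref{claim:flat} gives $\rho(\kappa(a),\kappa(b))\ge c_m/3-2\eps_m$, a positive bound depending only on $n$ and $\theta$.
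\end{proof}

Suppose, after passing to a subsequence, that $\|a_l-b_l\|\ge10\cdot4^{-m}$ for some $m$ and all $l$. Write $k,n,N$ for $k_m,n_m,N_m$. By Claim \ref{claim:pointwise}, we can fix $l$ such that $\rho(\kappa(a_l),\kappa(b_l))\le\eps_m$ and $|\kappa(a_l)-\kappa(b_l)|\le1/k$ on $[0,n]$. Let $\bar x,\bar y$ be the roundings of $\kappa(a_l),\kappa(b_l)$ to $G_k$, and put $H=\min(\bar x(n),\bar y(n))$.

Let $W\subset D_k$ be the set of nonincreasing sequences that agree with $\bar x$ before index $n$, and whose set of values from index $n$ on is $G_k\cap[0,H]$. Let $x,y\in W$ be equal to $\min(\bar x,H)$ and $\min(\bar y,H)$ from index $n$ on. They are within $2/k$ of $\kappa(a_l)$ and $\kappa(b_l)$ respectively, so
\[\rho(x,y)\le3\eps_m,\qquad\|x-y\|\ge5\cdot4^{-m}-4/k\ge4^{-m}.\]
After exchanging $x$ and $y$ if necessary, there are $I=[u,v]\in\mathcal I_m$ and $i\ge n$ with $x(i)\ge v$ and $y(i)\le u$. We cannot apply Claim \ref{claim:flat} yet, since $y$ may move while $x$ crosses $I$. We therefore iterate the pair.

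\begin{claimm}\label{claim:chain}
There are $z_0,\dots,z_N\in W$ such that every $(z_j,z_{j+1})$ has the $n$-type of $(x,y)$.
\end{claimm}

\begin{proof}
The map $z\mapsto A(z)=\{i\ge n:z(i)>z(i+1)\}$ is a bijection from $W$ onto the family of $kH$-element subsets of $\N\cap[n,\infty)$. The $n$-type of $(z,z')\in W^2$ depends only on the relative order of the elements of $A(z)$ and $A(z')$, equalities included. Take an increasing bijection $\alpha$ of $\Q$ that maps $A(x)$ onto $A(y)$. Then take an increasing injection $\iota$ of the finite set $\bigcup_{j\le N}\alpha^j(A(x))$ into $\N\cap[n,\infty)$. Define $z_j$ by $A(z_j)=\iota(\alpha^j(A(x)))$.
\end{proof}

In particular $\rho(z_j,z_{j+1})\le4\eps_m$. Let $P_j\subset[n,\infty)$ be the interval from the last index where $z_j=v$ to the first index where $z_j=u$. By Claim \ref{claim:chain}, there is an index where $z_j\ge v$ and $z_{j+1}\le u$. Hence $\max P_{j+1}\le\min P_j$. The total decrease of $z_0$ is $1$, so for some $j\in\{1,\dots,N\}$ it decreases by at most $1/N$ on $P_j$.

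Let $y'\in D_k$ agree with $z_0$ outside $P_j$ and be equal to $z_0(\min P_j)$ on $P_j$. Then $\|y'-z_0\|\le1/N$, and Claim \ref{claim:flat} applies to $z_j$ and $y'$. Therefore
\[\frac{c_m}3\le\rho(z_j,y')\le\rho(z_j,z_0)+\omega(1/N)\le4N\eps_m+\frac{c_m}8=\frac{c_m}{25}+\frac{c_m}8.\]
This contradiction proves Lemma \ref{lem:embed}(a). \qed

\section{Appendix}\label{section:appendix}

We give three examples that mark the limits of the results.

First, one cannot take $\eps=0$ in the definition of admissibility, or replace uniform continuity by continuity, even for $M=[-1,1]$. The function
\[f(p)=\sum_{n\ge1}2^{-n}\max(0,\,1/4-d(p,q_n))\]
is Lipschitz and positive. Its infimum on every copy of $\s$ is $0$, because no copy is covered by finitely many balls of radius $1/4$. So $f$ is constant on no copy. Since $\s$ is connected, the continuous function $\sin(1/f)$ maps every copy onto $[-1,1]$.

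Second, in Theorem \ref{thm:partition} one cannot ask that the sets $(\Gamma_n)_\eps$ have a common point. Let $\Gamma_n$ be the set of those $p$ for which $n$ is least with $d(p,q_n)<1/4$, and let $\eps=1/8$. Each $(\Gamma_n)_\eps$ has diameter at most $3/4$, so it contains no copy of $\s$. If $d(p,q_i)<1/8$, then $p\notin(\Gamma_n)_\eps$ for $n>i$. Thus every point lies in only finitely many of these sets.

Third, $M^\N$ cannot be replaced by $M$ in Theorem \ref{thm:metric}. Let $M$ be the set of finitely supported elements of $\Sigma$. The map $a\mapsto T_{[1/2,1]}\circ a$ is a separating map from $\Sigma$ to $M$, so $M$ is not admissible. The image of a uniform embedding of $\Sigma$ into $M$ would be complete, hence closed in the $\sigma$-compact space $M$, and $\Sigma$ would be $\sigma$-compact. This contradicts the Baire category theorem, because every neighborhood of $a\in\Sigma$ contains a separated sequence $((1-t)a+t\mathbf 1_{[0,n]})_{n}$ with $t>0$.

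\end{document}
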